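\documentclass[prb,aps,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Field driven ion migration in a disordered oxide lattice: creep at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under current stress the resistance of metallic oxide films drifts as a stretched exponential at low temperature and creeps at high temperature. The crossover has been read as a glass-like freezing of oxygen migration. We prove that such freezing cannot be complete for ions with bounded short range interactions in a bounded, but otherwise arbitrary, landscape. The transport creeps at every temperature and every field, at a rate that does not vanish with the length of the sample and falls no faster than an Arrhenius law. In a line of width $W$ under a weak reduced field $F$, the slowest possible rate is of order $1/(W+F^{-1})$. An explicit lattice attains it.
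\end{abstract}

\maketitle

Oxygen is mobile in many perovskite oxides, and a steady current can move enough of it to change the resistance of a film~\cite{MOECKLY}. In LaNiO$_3$, Ghosh \emph{et al.}~\cite{GHOSH} described the increase of resistance by a stretched exponential plus a creep term $\nu t$, with $\nu=0$ below 350~K. They reported a threshold current, attributed the loss of creep to a glass-like freezing of long range diffusion, and later connected these kinetics to the $1/f$ noise~\cite{GHOSH2}. Stretched exponential relaxation is also seen in recent work on YBa$_2$Cu$_3$O$_{7-\delta}$~\cite{STOFFELS}. For the lifetime of an interconnect it matters whether the creep stops on cooling or only slows down.

Continuum models~\cite{TANG,STOFFELS} take the mobility as an input and cannot decide this. The closest microscopic result is that of Spohn and Yau~\cite{SY}, who proved that the linear response conductivity of an interacting lattice gas without disorder is positive. Diffusive behavior is also established for hard core ions with bounded site disorder~\cite{FM,QUASTEL}. At finite field, relaxation in a time proportional to the length is known for the uniform exclusion chain, through a monotone coupling~\cite{BBHM}. With general interactions and disorder there is no such coupling, the steady state is unknown, and the field can create macroscopic jams~\cite{TB}. We know of no earlier bound on the creep rate in this situation.

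In this paper we obtain three results, all analytical. (1) The ions creep at every temperature and field, with no threshold, and the creep rate has a bounded activation energy. (2) The dependence of our lower bound on the field and on the width of the line is optimal at weak field. (3) In a narrow line which starts from equilibrium, the displacement of the ions is proportional to time and to field, up to constants, from the first instant until the line is exhausted.

We model the oxygen sublattice as a driven lattice gas~\cite{KLS}. The sites $u=(x,y,z)$ form $L$ slices along the field, each a $W_1\times W_2$ rectangle with closed sides. We put $A=W_1W_2$, $W=\max(W_1,W_2)$ and $N=LA$. The two ends are either blocking contacts or are joined into a ring. The occupations are $\eta_u=0,1$, the mean occupation of slice $x$ is $n_x$, and $H(\eta)$ is the energy in units of $k_BT$. An ion hops across a nearest neighbor bond $b$ to an empty site at a rate $w_b(\eta)$. The hop produces the configuration $\eta^b$ and a displacement $s_b=0,\pm1$ along $x$. Time is measured in units of an inverse hopping rate $\Gamma^{-1}$, and $F>0$ is the work of the field per forward hop in units of $k_BT$. We assume, for some $U\ge1$ and some integer range $r\geq1$, that:

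(a) changing one occupation changes $H$ by at most $U$, and this change depends only on sites within distance $r$;

(b) $w_b$ depends only on sites within distance $r$ of the ends of $b$, and $e^{-U}\le w_b\le e^{U}$;

(c) $w_b(\eta)/w_b(\eta^b)=\exp[H(\eta)-H(\eta^b)+Fs_b]$.

\noindent These conditions imply $F\le4U$. Nothing is assumed about the sign of the interactions, the statistics of the disorder, or the absence of phase transitions. Below, $c$ and $C$ are positive constants which may change from line to line. They all lie between $e^{-p_0U}$ and $e^{p_0U}$, where $p_0$ depends only on $r$. We set
\begin{equation}
\epsilon=e^{-2U},\qquad \xi=W+F^{-1},
\end{equation}
and take $L\ge C\xi$.

Let $Q_x(t)$ be the net number of ions which have passed from slice $x$ to slice $x+1$, divided by $A$. On a ring with mean occupation $\rho\in[\epsilon,1-\epsilon]$, the steady current $j=\lim_{t\to\infty}\langle Q_x(t)\rangle/t$ obeys
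\begin{equation}
c/\xi\le j\le CF . \label{ring}
\end{equation}
For small $F$ each side is attained, up to a constant, by some lattice. Between blocking contacts, with $d_x=\min(x,L-x)$,
\begin{equation}
\langle Q_x(t)\rangle\ge c\,\min(t/\xi,\,d_x)-C\xi . \label{creep}
\end{equation}
This holds for every initial configuration with all $n_x\in[\epsilon,1-\epsilon]$. It also holds for the zero field equilibrium state $\pi_0\propto e^{-H}$, where $H$ includes the chemical potential. Starting from $\pi_0$, the mean displacement $X(t)=L^{-1}\sum_x\langle Q_x(t)\rangle$ satisfies, for all $t\ge0$,
\begin{align}
cF\min(t,F^{-2})&\le X(t)\le CFt &&\text{for any }W, \label{early}\\
c\min(Ft,L)&\le X(t)\le C\min(Ft,L) &&\text{for }W\le F^{-1}. \label{narrow}
\end{align}

The proof has three steps. We show that ions lying upstream of vacancies force dissipation, that local dissipation forces local transport, and that the transport then spreads through any jam.

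For the first step let $p$ be any probability distribution on the configurations of a slab of consecutive slices. The energy of a slab means $H$ with all other sites emptied. The \emph{support} of a bond is the set of slices within distance $r$ of its ends, and the bond is \emph{inside} the slab if its support is. For such a bond put $f=p(\eta)w_b(\eta)$, $f'=p(\eta^b)w_b(\eta^b)$ and
\begin{equation}
D_b(p)=\sum_{\{\eta,\eta^b\}}\big(\sqrt f-\sqrt{f'}\big)^2 .
\end{equation}
By the Schwarz inequality, $D_b$ cannot increase on passing to the marginal on a smaller slab. Let $\pi=\exp(-H+F\sum_u x_u\eta_u)$ and $g=\sqrt{p/\pi}$. For the exchange $\eta^{uu'}$ of any two sites define
\[
\mathcal E_{uu'}=\sum_\eta\pi(\eta)\,[g(\eta^{uu'})-g(\eta)]^2 .
\]
For a bond, (b) and (c) give $\mathcal E_b\le2e^UD_b$.

We need Quastel's moving particle lemma~\cite{QUASTEL}. For sites $0,\dots,k$ with product weight $\pi=\exp\sum_i\alpha_i\eta_i$ and $\alpha_-\le\alpha_i\le\alpha_+$, it reads
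\begin{equation}
\mathcal E_{0k}\le k\,e^{3(\alpha_+-\alpha_-)}\sum_i\mathcal E_{i,i+1}. \label{mpl}
\end{equation}
We recall the argument, in which $g$ is held fixed. Suppose first that $\alpha_0=\alpha_k=\alpha$ is the largest value. Then (\ref{mpl}) holds with the factor $ke^{\alpha-\alpha_-}$, by induction on $k$. Indeed, lower $\alpha_0$ and $\alpha_k$ to the largest interior value $\alpha_i$. This divides $\mathcal E_{0k}$ by $e^{\alpha-\alpha_i}$ and increases no weight. The three sites now have equal weights, and the exchange of $0$ and $k$ is one exchange $(0,i)$ and one exchange $(i,k)$, in an order fixed by $\eta_i$. Hence $\mathcal E_{0k}\le(k/i)\mathcal E_{0i}+[k/(k-i)]\mathcal E_{ik}$, and the induction hypothesis applies to both terms. In the general case, raising both ends to $\alpha_+$ costs at most $e^{2(\alpha_+-\alpha_-)}$.

Put $\delta=\epsilon^2/160$, and let $m$ be the least integer $\ge r+1$ with $e^{2U-Fm}\le\delta$. Then $e^{mF}\le C$ and $m\le C/F$. Let $u'$ lie downstream of $u$ by at least $m$, and by at least as much as either transverse offset. Join them by a path $\mathcal P$ which repeats the following moves: one step in $x$, then one step toward $u'$ in $y$ and one in $z$, as long as these are needed. We assume that its bonds are inside the slab.

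Suppose first that the advance in $x$ is between $m$ and $2m$. Mark sites of $\mathcal P$, including its ends, at $x$ spacings between $r+1$ and $2r+1$. When all other occupations are fixed, the marked sites have a product weight with $\alpha_+-\alpha_-\le2U+2mF$, so (\ref{mpl}) applies. An exchange of consecutive marked sites is a product of at most $6(2r+1)$ bond exchanges, each changing $\pi$ by at most a factor $e^{6U}$. Therefore
\[
\mathcal E_{uu'}\le (C/F)\sum_{b\in\mathcal P}D_b .
\]
Write $P_{uu'}=\langle\eta_u(1-\eta_{u'})\rangle$. If $\eta_u=1$ and $\eta_{u'}=0$, then $\pi(\eta)\le\delta\,\pi(\eta^{uu'})$. It follows that $P_{uu'}\le2\mathcal E_{uu'}+2\delta P_{u'u}$, that is,
\[
(1-2\delta)P_{uu'}\le2\mathcal E_{uu'}+2\delta\langle\eta_{u'}-\eta_u\rangle .
\]
Cut a longer path into pieces of this kind and add the inequalities. The last terms telescope, and $P_{uu''}\le P_{uu'}+P_{u'u''}$. For every length we get
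\begin{equation}
P_{uu'}\le4\delta+\frac CF\sum_{b\in\mathcal P}D_b . \label{pair}
\end{equation}
Now choose $u$ and $u'$ independently and uniformly in slices $x$ and $x'\ge x+m+W$. After $i$ steps in $y$ have been allowed, the $y$ coordinate of the path is $y_u\pm i$ or $y_{u'}$. It thus takes a given value with probability at most $3/W_1$, and likewise for $z$. A given bond is used with probability at most $18/A$, so
\begin{equation}
\langle n_x(1-n_{x'})\rangle\le4\delta+\frac{C}{FA}\sum_{b\text{ between }x,x'}D_b . \label{slices}
\end{equation}

For the second step we localize the entropy balance with nested slabs, an idea due to Fritz~\cite{FRITZ}, and apply it to a biased ensemble of histories. Fix a center $x_*$ and a length $\ell$ with $1\le\ell\le L$. Put $r'=2r+2$, and let $I_k$, $k\geq1$, be the slab $x_*-kr'<x\le x_*+kr'$. Beyond blocking contacts we continue the lattice with empty slices and no hops. On a ring, $I_k$ becomes the whole ring once fewer than $r'$ slices would be left out. Let $k(b)$ be the first $k$ for which $b$ is inside $I_k$. For $k<k(b)-1$ the support of $b$ is disjoint from $I_k$. Define
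\[
\varphi_k=[1+(k-1)/\ell]^{-3},\qquad a_k=\varphi_k-\varphi_{k+1},\qquad\varphi_b=\varphi_{k(b)} .
\]
Then $\sum_{k\ge k(b)}a_k=\varphi_b$, $a_{k(b)-1}\le7\varphi_b/\ell$ and $\sum_b\varphi_b\le CA\ell$.

Let $\phi(x)$ be the value of $\varphi_b$ on the bonds from $x$ to $x+1$, and let $\Phi=\sum_x\phi(x)$. A bar denotes the average over $x$ with weight $\phi/\Phi$. The sum $\Phi$ does not depend on $x_*$, it lies between $c\ell$ and $C\ell$, and $\overline{|x-x_*|}\le C_0\ell$. With $\lambda=FA\Phi/4$, the quantity $\lambda\bar Q$ is $F/4$ times the sum of $\varphi_bs_b$ over all hops. We claim that for every initial configuration, every function $V(\eta)$ and every $K$,
\begin{equation}
\ln\Big\langle e^{-\lambda\bar Q(t)+\int_0^tV\,ds}\Big\rangle\le CA\ell+t\sup_p\Big[\langle V\rangle_p+\frac{C_1A}{\ell}-\frac{\varphi_K}{4}\sum_{k(b)\le K}D_b(p_K)\Big], \label{master}
\end{equation}
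where $p_k$ is the marginal of $p$ on $I_k$.

To prove this, weight the histories by the exponential on the left. The result is a Markov process with time dependent rates~\cite{CT}. Let $p$ be its one-time distribution and $q_b(\eta)$ its probability fluxes. The left side of (\ref{master}) equals the biased mean of the exponent minus the relative entropy of the biased process. The latter is $\int ds\sum_{b,\eta}\Lambda$, with $\Lambda=q\ln(q/pw)-q+pw$. For any number $Y$,
\begin{equation}
qY-\Lambda\le pw\,(e^Y-1). \label{legendre}
\end{equation}
Let $H_k$ be the energy of $I_k$, measured from that of the empty slab. Put $\psi_k=\ln p_k+H_k$ and $\mathcal F=\sum_ka_k\langle\psi_k\rangle_p$, so that $|\mathcal F|\le CA\ell$. Writing $\nabla_b$ for the change in a hop, we choose
\[
Y_b=\tfrac14\Big[\sum_ka_k\nabla_b\psi_k-F\varphi_bs_b\Big].
\]
Then $\sum q_bY_b$ is the time derivative of $\mathcal F/4-\lambda\langle\bar Q\rangle$ in the biased process. By (\ref{legendre}), it remains to bound $\sum_{b,\eta}pw_b(e^{Y_b}-1)$ by the last two terms in (\ref{master}).

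Put $Y_{bk}=(\nabla_b\psi_k-Fs_b)/2$ for $k\ge k(b)$. Put also $Y'=\nabla_b\psi_{k(b)-1}/2$ and $a'=a_{k(b)-1}$, with both zero if $k(b)=1$. By convexity,
\begin{equation}
e^{Y_b}-1\le\tfrac12\sum_{k\ge k(b)}a_k(e^{Y_{bk}}-1)+\tfrac12(e^{a'Y'}-1). \label{convex}
\end{equation}
Condition (c) gives the identity $\sum_\eta pw_b(e^{Y_{bk}}-1)=-D_b(p_k)$.

The last term of (\ref{convex}) is the entropy flow through the edge of a slab. It depends only on the configuration in $I_{k(b)}$, so we evaluate it with $p_{k(b)}$. Since $Y'$ changes sign under the hop, we may order each pair $\{\eta,\eta^b\}$ so that $Y'\ge0$. Using $Y'^2\le e^{Y'}$,
\begin{align*}
f(e^{a'Y'}-1)+f'(e^{-a'Y'}-1)
&=(f-f')(1-e^{-a'Y'})+f\,(2\cosh a'Y'-2)\\
&\le2a'Y'\sqrt f\,\big|\sqrt f-\sqrt{f'}\big|+a'^2fe^{Y'}\\
&\le\frac{\varphi_b}{2}\big(\sqrt f-\sqrt{f'}\big)^2+\frac{3a'^2}{\varphi_b}\,fe^{Y'} .
\end{align*}
On $I_k$ with $k=k(b)-1$, the hop flips those ends of $b$ which lie in $I_k$, and this is a bijection of the configurations of $I_k$. Hence $\sum_\eta p(\eta)p_k(\eta^b)/p_k(\eta)\le1$, the sum being over $\eta$ which allow the hop. The Schwarz inequality then gives $\sum fe^{Y'}\le e^{2U}$.

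The last term of (\ref{convex}) therefore contributes at most $\varphi_bD_b(p_{k(b)})/4+C\varphi_b/\ell^2$. The first term contributes $-\frac12\sum_{k\ge k(b)}a_kD_b(p_k)$. As $D_b(p_k)$ is nondecreasing in $k$, one half of this cancels $\varphi_bD_b(p_{k(b)})/4$. The other half is at most $-\varphi_KD_b(p_K)/4$ when $k(b)\le K$. Summation over $b$ proves (\ref{master}).

In the third step we must deal with jams, which may form anywhere and may move. For the uniform exclusion chain one follows the exponential of a height function~\cite{GARTNER,BBHM}, and approximate versions of this transformation are known for weakly driven chains~\cite{DT}. We construct a substitute from (\ref{master}).

Choose reference occupations $\rho_x\in[\epsilon,1-\epsilon]$, with $\rho_x=\rho$ on a ring. Define heights by
\[
h_x-h_{x-1}=\rho_x-n_x,\qquad h_x(t)=h_x(0)+Q_x(t),
\]
and extend them as constants beyond blocking contacts. Put $B=(C_0+1)\ell$ and $\Delta=C_2\ell$. We fix $C_2\ge1/\delta$ so that $\epsilon\Delta/4\ge2B+3\ell$. Afterwards we take $\ell=C_3\xi\ge m+W+r'$, with $C_3$ as large as is required below. For $L\ge10\Delta$, choose points $0=x_0<\dots<x_M=L$ with spacings between $\Delta$ and $2\Delta$.

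Let $n_i^-$ and $n_i^+$ be the mean occupations of the intervals $(x_{i-1},x_i]$ and $(x_i,x_{i+1}]$, and put $G_i=n_i^-(1-n_i^+)$. Take $x_*=x_i$ and $K=\lceil2\Delta/r'\rceil+1$, so that $\varphi_K\ge c$. We average (\ref{slices}) over the slices of the two intervals. At most a fraction $\delta$ of the pairs are too close for it to apply. Thus
\[
\frac{\varphi_K}{4}\sum_{k(b)\le K}D_b(p_K)\ge\kappa FA\,(\langle G_i\rangle_p-5\delta),
\]
with a constant $\kappa$ independent of $C_3$. Put $\gamma=\kappa FA\epsilon^2/16$. Then $5\delta\kappa FA=\gamma/2$, and $C_1A/\ell\le\gamma/2$ for large $C_3$. The supremum in (\ref{master}) is therefore not positive for $V=\kappa FAG_i-\gamma$.

Define a function of the initial state by
\begin{equation}
Z_i=\gamma\int_0^\infty dt\,\Big\langle\exp\Big[-\lambda\bar h(t)+\int_0^t(\kappa FAG_i-2\gamma)\,ds\Big]\Big\rangle ,
\end{equation}
where the bar is centered at $x_i$. By (\ref{master}), $Z_ie^{\lambda\bar h}\le e^{CA\ell}$. The mean of $\bar h$ grows at a rate of at most $e^U$, so Jensen's inequality gives $Z_ie^{\lambda\bar h}\ge\gamma/(\lambda e^U+2\gamma)\ge c/\ell$. Since $\lambda\ge cFA\ell$, a large $C_3$ makes $\lambda\ge1$ and $|\ln Z_i+\lambda\bar h|\le\lambda\ell$. The slope of $h$ is at most one, and hence
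\begin{equation}
|\ln Z_i+\lambda h_{x_i}|\le\lambda B . \label{compare}
\end{equation}
At blocking contacts we use the constants $Z_i=e^{-\lambda h_{x_i}}$ for $i=0,M$. At all other points the Feynman--Kac formula gives $\mathcal LZ_i\le(2\gamma-\kappa FAG_i)Z_i$, where $\mathcal L$ is the generator of the hopping.

There are two cases. If $n_i^-\ge\epsilon/2$ and $1-n_i^+\ge\epsilon/2$, then $\kappa FAG_i\ge4\gamma$ and $\mathcal LZ_i\le-2\gamma Z_i$. Otherwise $h_{x_i}$ exceeds one of $h_{x_{i\pm1}}$ by at least $\epsilon\Delta/2$. With $\mu=\lambda\epsilon\Delta/4\ge3$, eqn.~(\ref{compare}) then gives $Z_i\le\frac18e^{-\mu}(Z_{i-1}+Z_{i+1})$, while $\mathcal LZ_i\le2\gamma Z_i$. In both cases, and so for \emph{every} configuration,
\begin{equation}
\mathcal LZ_i\le-2\gamma Z_i+\frac\gamma2e^{-\mu}(Z_{i-1}+Z_{i+1}). \label{linear}
\end{equation}
This closed linear inequality fixes the creep rate $v=\gamma/\lambda\ge c/\xi$. On a ring it shows that $\sum_i\langle Z_i\rangle$ decays at least as fast as $e^{-\gamma t}$. Jensen's inequality and (\ref{compare}) give $j\ge v$, the lower bound in (\ref{ring}).

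Between contacts we sum (\ref{linear}) over the interior points $i'$ with weights $e^{-\mu|i-i'|}$ and integrate in time. This gives
\[
\langle Z_i(t)\rangle\le e^{-\gamma t}\sum_{i'}e^{-\mu|i-i'|}Z_{i'}(0)+e^{-\mu i}Z_0+e^{-\mu(M-i)}Z_M .
\]
Let $\sigma_i=\max_{i'}[h_{x_i}(0)-h_{x_{i'}}(0)-\epsilon\Delta|i-i'|/8]$. By (\ref{compare}), for each initial configuration,
\begin{equation}
\big\langle e^{-\lambda Q_{x_i}(t)}\big\rangle\le4\exp\big\{\lambda\,[\,2B+\sigma_i-\min(vt,\epsilon d_{x_i}/16)\,]\big\}. \label{tail}
\end{equation}
If all $n_x(0)\in[\epsilon,1-\epsilon]$, we take $\rho_x=n_x(0)$, and then $\sigma_i=0$.

For the state $\pi_0$ we take $\rho_x$ to be the conditional mean of $n_x(0)$ given the preceding slices. It lies in $[\epsilon,1-\epsilon]$ by (a), and $h_x(0)$ is a martingale with steps of at most one. By Azuma's inequality, its rise over $k$ slices exceeds $s+\epsilon k/16$ with probability at most $\exp(-\epsilon s/16-\epsilon^2k/512)$, and the same holds for its fall. So $\langle\sigma_i\rangle\le C$. In either case Jensen's inequality and $|Q_x-Q_{x-1}|\le1$ turn (\ref{tail}) into (\ref{creep}).

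The remaining bounds follow from the entropy balance of the whole sample. Let $S(t)$ be the entropy relative to $\pi_0$. Since $(f-f')\ln(f/f')\ge4(\sqrt f-\sqrt{f'})^2$,
\begin{equation}
FNX(t)\ge S(t)+4\int_0^t\sum_bD_b\,ds . \label{balance}
\end{equation}
The Schwarz inequality gives $N|\dot X|\le C(N\sum_bD_b)^{1/2}$. Together these yield $X\le CFt$ and $S\le CF^2Nt$. In the steady state of a ring the balance reads $FNj\ge4\sum_bD_b$, and the same argument gives $j\le CF$.

Next choose $N'\ge N/4$ disjoint pairs $u$, $u'=u+(m,0,0)$, and let $\Sigma=\sum\eta_u(1-\eta_{u'})$. Under $\pi_0$ each term equals one with conditional probability at least $\epsilon^2$, given all the other sites. Thus $\langle e^{-\Sigma}\rangle_{\pi_0}\le e^{-\epsilon^2N'/2}$. The entropy inequality gives $\langle\Sigma\rangle\ge\epsilon^2N'/2-S\ge\epsilon^2N'/4$ for $t\le c/F^2$. Each bond lies on at most $m$ of the straight paths, so (\ref{pair}) gives $\sum_bD_b\ge cF^2N$ at these times. With (\ref{balance}) this proves (\ref{early}). When $W\le F^{-1}$, the lower bound in (\ref{narrow}) follows from (\ref{early}) for $t\le C/F^2$, and from (\ref{creep}) averaged over $x$ at later times. The upper bound follows from (\ref{early}) and $X\le L$.

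We now show that neither side of (\ref{ring}) can be improved. Take $H=0$ and $w_b=c_b(1+\theta s_b)$, with $\theta=\tanh(F/2)$. If all $c_b=1$, the uniform distribution is stationary and $j=2\theta\rho(1-\rho)N/(N-1)$. This attains the upper bound.

For the lower bound take a strip one site thick, with $L$ even. Call a site even if $x+y$ is even. Put $c_b=3$ on the bonds from an even site in the $+x$ and $-y$ directions, and $c_b=1$ on all others. Let $\Psi=x-11y$ on even sites and $\Psi=x-11y-3$ on odd sites. At a site away from the two walls, the sum of $c_b(\Psi_{u'}-\Psi_u)$ over its neighbors is $\pm(-6+24-4-14)=0$. The mean current on a bond $b=(u,u')$, oriented along $+x$ or $+y$, is
\[
j_b=c_b\big[\langle\eta_u-\eta_{u'}\rangle+\theta\,(x_{u'}-x_u)\chi_b\big],
\]
where $\chi_b$ is the probability that $\eta_u\ne\eta_{u'}$. The steady current has no divergence and $\Psi-x$ is periodic. Therefore
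\[
Nj=\sum_bj_b(\Psi_{u'}-\Psi_u)\le CL+\theta\sum_{u\text{ even}}(4\chi_{b'}-6\chi_b).
\]
Here $CL$ comes from the walls, and $b=(u,u')$, $b'=(u',u'')$ are the two consecutive bonds downstream of $u$. The exchange of $u$ and $u''$ maps the event counted by $\chi_{b'}$ onto that counted by $\chi_b$. It changes $\pi$ by at most a factor $e^{2F}$, so $\sqrt{\chi_{b'}}\le e^F\sqrt{\chi_b}+\sqrt{\mathcal E_{uu''}}$. For small $F$ this gives $\chi_{b'}\le\frac32\chi_b+C(D_b+D_{b'})$. Hence
\[
Nj\le CL+CF\sum_bD_b\le CL+CF^2Nj ,
\]
and $j\le C/W$ for small $F$. With $j\le CF$ this gives $j\le C/\xi$, as claimed. Physically, the oblique easy direction pushes the ions toward one wall, and the current is left to the border between the full and the empty parts of the strip.

To pass from transport to resistance we need one further assumption. Let the slices add in series, $R=\sum_x\varrho(n_x)$, with $\varrho''\ge\varrho_2>0$. Let the contacts be blocking, and let all $n_x(0)=\rho\in[\epsilon,1-\epsilon]$. Conservation of ions and the Schwarz inequality give
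\[
\Delta R\ge\frac{\varrho_2}{2}\sum_{x'}(n_{x'}-\rho)^2\ge\frac{\varrho_2Q_x^2}{2x}
\]
for every $x$. Choosing $x=\lceil t/\xi\rceil$ in (\ref{creep}), we find
\begin{equation}
\langle\Delta R(t)\rangle\ge c\,\varrho_2\,t/\xi\qquad\text{for }C\xi^2\le t\le L\xi/3 .
\end{equation}
The resistance thus stays above a rising straight line until it has changed by an amount proportional to the length of the film.

The temperature dependence can be read from the constants. Let $\Gamma=\Gamma_0e^{-E_a/k_BT}$, and let $E_s$ bound the spread of the barriers, site energies and interactions, as well as the work per hop. Then we may take $U=\mathrm{const}+E_s/k_BT$ with a suitable multiple absorbed in $E_s$. In laboratory time the creep rate obeys
\begin{equation}
\Gamma v\ge\mathrm{const}\times\frac{\Gamma_0F}{1+FW}\,\exp\Big(-\frac{E_a+p_0E_s}{k_BT}\Big).
\end{equation}
This excludes a temperature at which the creep vanishes, a Vogel--Fulcher law, and a true threshold field. Within our assumptions, the value $\nu=0$ below 350~K and the threshold current of Ref.~\onlinecite{GHOSH} must be limits of resolution.

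For a nominal charge $2e$, a hop of 0.39~nm, 100~V/cm and 350~K, one has $F\approx2.6\times10^{-4}$, and $F^{-1}$ corresponds to 1.5~$\mu$m. With $\Gamma_0=10^{13}$~s$^{-1}$ and $E_a=0.8$~eV, the time $1/\Gamma F^2$ is several days. Runs of a few hundred minutes then fall in the linear range of (\ref{early}), which holds for any width.

The constants in these bounds are crude. We do not predict the stretching exponent of the resistance or the temperature of 350~K, and a sharp drop of the creep rate by a large finite factor is not excluded. True arrest, or lasting sublinear transport, needs an ingredient outside the model, such as unbounded traps~\cite{BOUCHAUD}, forbidden hops or long range forces. For oxide interconnects which satisfy (a)--(c), cooling through the apparent glass transition slows the migration of oxygen but does not stop it. A lifetime estimate should keep a creep term at every operating temperature and current.

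\end{document}
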